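\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title{Persuasion by Spot Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender observes $N$ binary attributes and sends a costless message. The receiver decides how many and which attributes to check, and then takes an action. Neither player can commit. We characterize the limiting set of equilibrium outcomes as $N$ grows. If the attributes are i.i.d.\ and the receiver's checking capacity is large relative to $\sqrt N$ but small relative to $N$, this set consists of all obedient outcomes. In particular, the sender's best equilibrium payoff converges to her Bayesian persuasion payoff. The result allows for correlated attributes, convex checking costs, any finite action set, and state-dependent preferences with a punishment action. In the seller--buyer game, our conditions on the checking cost are necessary as well as sufficient for the seller to approach her commitment payoff.
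\end{abstract}

\noindent\textbf{Keywords:} cheap talk, partial verification, Bayesian persuasion

\noindent\textbf{JEL Classification Codes:} D82, D83

\section{Introduction}

A seller who could commit to what a buyer learns would tell him just enough to make him buy. Kamenica and Gentzkow (2011) show how valuable such commitment can be. Without it, the seller says whatever produces a sale, and her words carry no weight. In practice, however, the listener can often test part of what he is told. An investor in a pool of loans pulls some of the files. An acquirer reads some of the target's contracts. A regulator inspects some components of a design.

Ball and Gao (2025) show that such checks make cheap talk influential. In their \emph{top equilibria}, the seller points to the best attributes of her product, and the buyer checks among those. With a single check, they find prices at which a top equilibrium is best for the seller. They leave two problems open. The first is to say what equilibria in general can achieve when the buyer checks several attributes. The second is to let the buyer choose how much to check.

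In this paper, we address both problems for states with many attributes. We show that, over a range of checking technologies, cheap talk can do everything that commitment can do.

Here is an example. A product has $N$ independent attributes, each good with probability $1/2$. The buyer's value is the number of good attributes, and the price is $N/2+\sqrt{N/(2\pi)}$. The buyer can check $n$ attributes, where $\sqrt N\ll n\ll N$. Without communication, the probability of a sale tends to $0$. If the buyer learned the state, it would tend to about $0.21$. Under Bayesian persuasion, it tends to $1/2$. We show that it also tends to $1/2$ along a sequence of exact equilibria of the cheap talk game, even though the buyer checks a vanishing fraction of the attributes. The top equilibria do not achieve this.

In our model, payoffs depend on the receiver's action and on the product's \emph{quality}, which is the standardized number of good attributes. The fraction of good attributes is uncertain at a small scale $\sigma$. With i.i.d.\ attributes, $\sigma=N^{-1/2}$. Two sample sizes matter. A receiver needs about $1/\sigma^2$ checks to learn about quality by himself. He needs only about $1/\sigma$ checks to catch a sender who misreports enough attributes to misrepresent quality.

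Theorem~\ref{thm:folk} assumes that the smaller sample is cheap and the larger one is expensive. It shows that the limits of equilibrium outcomes are exactly the \emph{obedient} outcomes, that is, those that some information structure can induce. Theorem~\ref{thm:value} concludes that the sender's best equilibrium payoff converges to her commitment payoff. Theorem~\ref{thm:sharp} shows that in the seller--buyer game this conclusion fails if either assumption on the checking cost is dropped.

In the equilibria that we construct, the players share a catalog of admissible claims. Each claim specifies the values of some attributes. The sender names a claim, the receiver checks it, and if it is true he takes the action attached to it. The catalog is sparse enough that only products of the intended qualities are likely to fit a claim for a given action. It is also irregular enough that the particular claim named says almost nothing more about quality. Senders who fit no claim sometimes name one that is wrong in a single attribute. These small lies make it worthwhile for the receiver to check the whole claim, rather than to spend his checks elsewhere.

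Section~\ref{sec:model} sets out the model, and Section~\ref{sec:folk} states the characterization. Section~\ref{sec:construct} constructs the equilibria. Section~\ref{sec:welfare} turns to the sender's payoff, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in Appendix~\ref{sec:proofs}.

\subsection{Related literature}

The game extends the multiple-check model of Ball and Gao (2025, Section 6), whose verification technology goes back to Glazer and Rubinstein (2004). Glazer and Rubinstein (2004) and Carroll and Egorov (2019) ask what the receiver can achieve with one check. Ball and Gao determine when each top equilibrium exists for any number of checks, but their results about all equilibria are for one check. An earlier version of their paper (Ball and Gao, 2019) finds that a sender with commitment power can extract additional rents. We identify when the value of commitment vanishes. We borrow two devices from their proofs. One is to bound the receiver's deviations by showing him more than he could check. The other is to let a sender mimic a state with more good attributes. Lies that occur in equilibrium also sustain checking in Glazer and Rubinstein (2004) and Sadakane and Tam (2023).

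Without verification, cheap talk can help a sender with state-independent preferences, but it typically leaves her short of her commitment payoff (Chakraborty and Harbaugh, 2010; Lipnowski and Ravid, 2020). The commitment payoff has been recovered through long-run relationships (Best and Quigley, 2024) and through hard evidence. In Titova and Zhang (2025), the sender can prove any true statement, so each type must get at least her full-revelation payoff. Ali, Kleiner, and Zhang (2024) obtain approximately all information-design payoffs from disclosure when full revelation never helps the sender. Arieli and Stewart (2025) obtain the commitment payoff when the sender designs experiments in secret and discloses their results verifiably, and the receiver has a punishing action. We use a similar punishment condition. Our sender, however, has no evidence, and the receiver must find it optimal to carry out each check. Moreover, our sender cannot force the receiver to learn the state, so no full-revelation constraint arises.

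The construction draws on ideas from other fields. A random catalog of partial assignments is a random DNF formula. Such formulas were studied by Talagrand (1996), and O'Donnell and Wimmer (2007) use them to approximate the majority function with terms of length of order $\sqrt N$. The fact that a random codebook can conceal information is related to the soft covering argument of Wyner (1975). Our messages resemble non-interactive proofs of proximity (Gur and Rothblum, 2018) with a zero-knowledge property (Goldwasser, Micali, and Rackoff, 1989). Our screens, like the protocols of Cramer, Damg\aa rd, and Schoenmakers (1994), establish a disjunction without showing which part holds. The additional requirement here is equilibrium: after every message, the prescribed checks and actions must be exactly optimal for the receiver.

\section{Model}\label{sec:model}

We study a sequence of games indexed by the number $N$ of attributes. We usually suppress this index, and limits are taken as $N\to\infty$.

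The state $\theta\in\{0,1\}^N$ is drawn from an exchangeable, full-support prior $\pi$. The \emph{level} of $\theta$ is its number $|\theta|$ of good attributes, and $\pi_j$ is the probability of level $j$. Fix $x\in(0,1)$ and a sequence of scales $\sigma=\sigma_N$. The \emph{quality} of a state of level $j$ is
\[
z_j=\frac{j/N-x}{\sigma}.
\]
Write $Z=z_{|\theta|}$.

The sender (she) observes $\theta$ and sends a costless message from a finite set with at least $2^N$ elements. The receiver (he) then chooses a set of attributes, observes their values simultaneously, and takes an action $a$ from a finite set $A$ with at least two elements. If he checks $s$ attributes, the payoffs are
\[
u_S(a,Z)\qquad\text{and}\qquad u_R(a,Z)-c(s).
\]
The cost $c=c_N\colon\{0,\dots,N\}\to[0,\infty]$ is nondecreasing and convex, with $c(0)=0$. A \emph{capacity} of $n$ is the special case in which $c(s)=0$ for $s\le n$ and $c(s)=\infty$ for $s>n$. \emph{Equilibrium} means Nash equilibrium; see also Remark~\ref{rem:seq}.

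We maintain two assumptions.

\begin{as}[Prior]\label{as:prior}
We have $N^{-1/2}\le\sigma\le1/\log N$. The quality $Z$ converges in distribution to an atomless law $F$, and $\sup_N\E[e^{\alpha Z^2}]<\infty$ for some $\alpha>0$.
\end{as}

If the attributes are i.i.d.\ with mean $x$, this holds with $\sigma=N^{-1/2}$ and $F$ normal. It also holds, with $\sigma=N^{-t}$ for $0<t<1/2$, if the attributes are i.i.d.\ with mean $x+\sigma X$ conditional on a bounded, atomless factor $X$.

An \emph{outcome} is a joint distribution of quality and action. Convergence of outcomes means weak convergence. An outcome with marginal $F$ is described by the probabilities $q_a(z)$ of each action at each quality. Such an outcome is \emph{obedient} if
\begin{equation}\label{eq:obey}
\int q_a(z)\,[u_R(a,z)-u_R(a',z)]\,dF(z)\ge0\qquad\text{for all }a\ne a'.
\end{equation}
It is \emph{strictly obedient} if all of these inequalities are strict.

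\begin{as}[Payoffs]\label{as:payoffs}\leavevmode
\begin{enumerate}
\item The functions $u_S(a,\cdot)$ and $u_R(a,\cdot)$ are measurable and continuous $F$-almost everywhere. They are bounded in absolute value by $\bar u/2$, where $\bar u(z)=C_0e^{C_0|z|}$ for some $C_0\ge1$.
\item Some outcome is strictly obedient.
\item There is an action $0$ with $u_S(0,z)\le u_S(a,z)$ for all $a$ and $z$. On some compact interval $J$ with $F(J)>0$, the differences $u_R(0,\cdot)-u_R(a,\cdot)$, for $a\neq0$, are bounded below by a positive constant.
\end{enumerate}
\end{as}

Part (ii) rules out actions that the receiver would take only when indifferent. Part (iii) provides a punishment that the receiver strictly prefers at some qualities. Since payoffs may be step functions of $z$, the model covers persuasion problems with finitely many payoff states as well.

The leading case is the \emph{seller--buyer game}:
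\[
A=\{0,1\},\qquad u_S(a,z)=pa,\qquad u_R(a,z)=(v(z)-p)a.
\]
Here $p>0$, and $v$ is continuous, strictly increasing, and of at most exponential growth. We assume that $\int v\,dF<p$ and $F(\{v>p\})>0$, so that persuasion is both needed and possible. Assumption~\ref{as:payoffs} then holds. With a capacity, this is the game of Ball and Gao (2025).

\section{Characterizing equilibrium outcomes}\label{sec:folk}

\subsection{Benchmark: Commitment}

Suppose that quality has law $F$, the receiver cannot check, and the sender commits to an information structure. By the revelation principle, she can induce exactly the obedient outcomes. These form a compact set. Her \emph{commitment payoff} $V^\ast$ is the maximum of $\E[u_S]$ over this set.

In the seller--buyer game, define $\hat z$ by $v(\hat z)=p$, and choose $\underline z<\hat z$ such that
\[
\int_{\underline z}^\infty(v-p)\,dF=0.
\]
For any buying probability $q_1$,
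\[
\int\big(v-v(\underline z)\big)\big(\one_{[\underline z,\infty)}-q_1\big)\,dF
=\big(p-v(\underline z)\big)\Big(1-F(\underline z)-\int q_1\,dF\Big)-\int(v-p)q_1\,dF .
\]
The integrand on the left is nonnegative, and obedience makes the last integral nonnegative. Hence $V^\ast=p(1-F(\underline z))$. In the unique optimal outcome, the buyer buys exactly when $z\ge\underline z$, and his payoff is $0$.

\subsection{A folk theorem}

Consider the following conditions on the checking cost:
\begin{align}
c(\lfloor t/\sigma\rfloor)&\to0&&\text{for every }t>0,\tag{C1}\label{C1}\\
c(\lfloor t/\sigma^2\rfloor)&\to\infty&&\text{for every }t\in(0,1].\tag{C2}\label{C2}
\end{align}
Condition \eqref{C1} says that catching a substantial lie is cheap. Condition \eqref{C2} says that estimating quality from a random sample is expensive.

\begin{thm}[Equilibrium outcomes]\label{thm:folk}\leavevmode
\begin{enumerate}
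\item Every sequence of equilibrium outcomes is tight, and each of its limit points is obedient.
\item Suppose that \eqref{C1} and \eqref{C2} hold. Then every obedient outcome is the limit of a sequence of equilibrium outcomes. The equilibria can be chosen so that the receiver's strategy is pure for all large $N$ and his checking cost tends to $0$.
\end{enumerate}
\end{thm}

Thus the sender's incentive constraints place no restriction on the limiting outcomes. For a capacity $n$, the two conditions say that
\begin{equation}\label{eq:n}
n\sigma\to\infty\qquad\text{and}\qquad n\sigma^2\to0.
\end{equation}
With i.i.d.\ attributes, this is the range $\sqrt N\ll n\ll N$. For a linear cost, the conditions say that the cost per check is large relative to $\sigma^2$ and small relative to $\sigma$.

\begin{rem}[Sequential equilibrium]\label{rem:seq}
In the equilibria constructed below, each message has positive probability. After each message, so does each realization of the prescribed checks. If the receiver checks some other set, derive his beliefs from uniform trembles by the sender and let him act optimally. This changes neither player's incentives, so the same outcomes arise in sequential equilibria.
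\end{rem}

\section{Constructing the equilibria}\label{sec:construct}

An \emph{interval outcome} has $q_a=\one_{E_a}$, where $(E_a)_{a\in A}$ partitions $\R$ and each $E_a$ with $a\ne0$ is a finite union of bounded intervals. Given such an outcome, we want a sender to be able to show that her quality lies in $E_a$ without showing where in $E_a$ it lies. We first solve this problem in a Poisson model. Then we embed that model in the attributes.

\subsection{Screens}

A \emph{screen} excludes one interval of qualities. Choose $R$ so that $E_a\subset(-R,R)$ for all $a\ne0$. Consider an interval in $[-R,R]$ with midpoint $\bar z$ and half-length $\Delta>0$. Its screen has $L$ \emph{slots}, and each slot has a \emph{plus list} and a \emph{minus list} of \emph{entries}. At quality $z$, the numbers of entries that the sender \emph{matches} in these lists are independent Poisson variables, with means
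\[
\lambda_+(z)=e^{2R+(z-\bar z)}\qquad\text{and}\qquad\lambda_-(z)=e^{2R-(z-\bar z)}.
\]
Let
\[
\ell=\Big\lfloor \tfrac L2\big(1-\exp(-2e^{2R}\cosh\Delta)\big)\Big\rfloor .
\]
A \emph{selection} consists of $\ell$ plus entries and $\ell$ minus entries, taken from $2\ell$ different slots. The sender \emph{clears} the screen if she matches every entry of some selection.

The sum $\lambda_++\lambda_-$ is lowest near $\bar z$, so qualities inside the interval cannot fill enough slots. Qualities on either side of it can. Every selection has equally many plus and minus entries, so a selection does not show on which side the sender is.

For each $a\ne0$, the set $[-R,R]\setminus E_a$ is, up to finitely many points, a finite union of nondegenerate intervals. Give action $a$ one screen for each of them. All screens are independent. Let $g_a(z)$ be the probability of clearing every screen of $a$. This function is continuous and takes values in $(0,1)$. Define
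\[
\underline g_a=g_a\prod_{a'\ne0,a}(1-g_{a'}),\qquad g_0=\underline g_0=\prod_{a\ne0}(1-g_a).
\]
These are the probabilities that only $a$ is available and that no action is available. We measure the distance from the target by
\[
d(z)=\max_{a\in A}\ \max\big\{|g_a(z)-\one_{E_a}(z)|,\ |\underline g_a(z)-\one_{E_a}(z)|\big\}.
\]

\begin{lem}[Approximation by screens]\label{lem:screens}
Every obedient outcome is a limit of strictly obedient interval outcomes. For every interval outcome, $R$ and $L$ can be chosen to make $\int d(z)\bar u(z)\,dF(z)$ arbitrarily small.
\end{lem}

\subsection{Messages}

Fix the screens, and fix a sequence of integers $n$ satisfying \eqref{eq:n}. A \emph{combination} for $a$ consists of one selection from each screen of $a$. It has a fixed number $K_a$ of entries. Let $K=\max_{a\neq0}K_a$.

A \emph{pattern} $\xi$ assigns values to some attributes, and a state \emph{matches} $\xi$ if it agrees with those values. Let $P_j$ and $\E_j$ denote probability and expectation for a uniformly random state of level $j$, and write $P_j(\xi)$ for the probability of matching $\xi$. Let $P_\ast=P_{\lfloor xN\rfloor}$. If $\xi$ has length $b$ and contains $y$ ones, its \emph{tilt} is
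\[
\beta(\xi)=\frac{\sigma(y-xb)}{x(1-x)}.
\]
Lemma~\ref{lem:lr} in the appendix shows that $P_j(\xi)/P_\ast(\xi)\approx e^{\beta(\xi)z_j}$.

We fill the lists at random. Each entry $\xi$ in a plus or minus list for action $a$ is drawn, independently and uniformly, from the patterns of length $b_a$ with
\[
\big\lfloor xb_a\pm x(1-x)/\sigma\big\rfloor
\]
ones. The list has $\lceil\lambda_\pm(0)/P_\ast(\xi)\rceil$ entries. The length $b_a\sim n/K_a$ is specified below. Entries have tilt close to $\pm1$, so a fixed state matches approximately Poisson numbers of entries, with the required means.

The entries of a combination may overlap, and we keep only combinations whose overlaps are typical. For a set $I$ of entries of a combination for $a$, where entry $i$ has $y_i$ ones, let
\[
U^1(I)=xN\Big[1-\prod_{i\in I}\Big(1-\frac{y_i}{xN}\Big)\Big],\qquad
U^0(I)=(1-x)N\Big[1-\prod_{i\in I}\Big(1-\frac{b_a-y_i}{(1-x)N}\Big)\Big].
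\]
For a whole combination, $U^1+U^0=(1+o(1))K_ab_a$ when $b_a$ is of order $n$. This sum changes by at most $K_a$ when $b_a$ increases by one. We can therefore choose $b_a\sim n/K_a$ so that the sum lies in $[n-3K\sqrt n,\,n-2K\sqrt n]$.

A combination is \emph{valid} if two conditions hold. First, its entries do not assign different values to the same attribute. Second, for every subset $I$ of its entries, the numbers of attributes to which $I$ assigns $1$ and $0$ are within $|I|\sqrt n$ of $U^1(I)$ and $U^0(I)$, respectively.

The \emph{messages} are the valid combinations. There are $e^{O(n)}$ of them, which is less than $2^N$ for large $N$. Spare labels in the message space are used as copies of one message. Each message $m$ has an action $a(m)\ne0$. The union of its entries is a pattern $\xi_m$, called its \emph{claim}, on a set $S_m$ of attributes. By validity,
\begin{equation}\label{eq:size}
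n-5K\sqrt n\le|S_m|\le n.
\end{equation}
Let $w_m=P_\ast(\xi_m)$. The randomness of the lists is only a device for proving existence. In the game, one realization is fixed as part of the strategies.

\subsection{Strategies}

After message $m$, the receiver checks $S_m$. He takes action $a(m)$ if he sees $\xi_m$, and action $0$ otherwise.

A state \emph{passes} $m$ if it matches $\xi_m$. It \emph{nearly passes} $m$ if it differs from $\xi_m$ in exactly one attribute. A state is \emph{null} if it passes no message. Level $j$, and each state of that level, is \emph{regular} if $|z_j|\le(n/\sigma^2)^{1/4}$. A pattern on $S_m$ is \emph{neutral} if it has $\lfloor x|S_m|\rfloor$ ones and matches none of the entries of $m$. Let $\NN_m$ be the set of these patterns. For regular $\theta$, define
\[
W_m(\theta)=\frac{w_m\,\one\{\theta_{S_m}\in\NN_m\}}{P_{|\theta|}(\NN_m)},\qquad W(\theta)=\sum_mW_m(\theta).
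\]
The sender's strategy depends on a small number $\e>0$.
\begin{enumerate}[label=\arabic*.]
\item If the state passes some message, she finds her favorite action among those of the messages it passes, breaking ties by a fixed order. She sends a uniformly random message among those that the state passes and that have this action.
\item If the state is null and regular, she \emph{bluffs} with probability $\e\one_J(Z)$. When she does not bluff, she sends $m$ with probability $W_m(\theta)/W(\theta)$.
\item Suppose that she bluffs. If the state nearly passes at most $n/\e$ messages, she sends each of them with probability $\e/(2n)$. We call this a \emph{close bluff}. With all remaining probability, which is at least $1/2$, she sends a message drawn with probabilities proportional to $w_m$. We call this a \emph{blind bluff}.
\item If the state is null and irregular, she sends an arbitrary message.
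\end{enumerate}

This strategy is a best response. Action $0$ is the sender's worst action, and a null state induces it whichever message is sent. Rules 2 and 3 use this indifference to discipline the receiver. Under rule 2, null states of all qualities fail in the same way, so a failure says little about quality. Close bluffs make every attribute of the claim worth checking. Blind bluffs make action $0$ optimal after all other observations.

A \emph{plan} for the receiver, after a given message, is a set of attributes to check together with an action for each realization. The next lemma is the main step.

\begin{lem}[Checking incentives]\label{lem:main}
Fix a strictly obedient interval outcome $(E_a)$ and $\zeta>0$. There are screens and constants $\e,\gamma,C>0$ with the following property. For every sequence $n$ satisfying \eqref{eq:n}, all $\Lambda,\eta>0$, and all large $N$, the lists can be chosen so that the strategies are well defined and:
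\begin{enumerate}
\item With probability at least $1-\zeta$, the action $a$ that is taken satisfies $Z\in E_a$.
\item Each message $m$ has positive probability, and $\E[\bar u(Z)\mid m]\le C$.
\item After any message $m$, consider a plan that omits $r$ attributes of $S_m$ and checks $s\le\Lambda n$ attributes outside $S_m$. Relative to the prescribed plan, it lowers $\E[u_R\mid m]$ by at least
\[
\frac{\gamma r}{n}\quad\text{if }s\le20K\sqrt n,\qquad\qquad
\frac{\gamma r}{n}-\frac{\eta s}{4n}\quad\text{otherwise.}
\]
\end{enumerate}
\end{lem}

The intuition for (iii) is that a prescribed check is worth an amount of order $1/n$, while an outside check is worth at most an amount of order $\sigma^2$. By \eqref{eq:n}, the former is much larger.

\begin{proof}[Proof of Theorem~\ref{thm:folk}]
(i) Tightness follows from Assumption~\ref{as:prior}. In equilibrium, the receiver cannot gain by keeping his checks and replacing action $a$ with $a'$. So each equilibrium outcome satisfies the analogue of \eqref{eq:obey}. The integrands are $F$-almost everywhere continuous and uniformly integrable, so the inequalities hold in the limit.

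(ii) Fix a strictly obedient interval outcome and $\zeta>0$, and apply Lemma~\ref{lem:main}. Let $\eta=\min\{\gamma,\zeta\}$. Let $n$ be the largest $s$ with $c(s)<\infty$ and $s\,[c(s)-c(s-1)]\le\eta$. By convexity, each of the first $n$ checks costs at most $\eta/n$, and each later check costs at least $\eta/(2n)$. In particular, $c(n)\le\eta$, so \eqref{C2} gives $n\sigma^2\to0$. Since $s\,[c(s)-c(s-1)]\le c(2s)$, condition \eqref{C1} gives $n\sigma\to\infty$. Thus \eqref{eq:n} holds. Choose $\Lambda$ with $\eta\Lambda/4-\eta>C$, and take the lists from Lemma~\ref{lem:main}.

Consider a plan that omits $r$ attributes and adds $s$. It changes the cost by at least $-\eta r/n$. If $s>20K\sqrt n$, then \eqref{eq:size} gives $n-|S_m|\le s/4$, so the cost changes by at least
\[
c(|S_m|-r+s)-c(n)\ \ge\ \frac{\eta s}{2n}-\frac{\eta\,(r+n-|S_m|)}{n}\ \ge\ \frac{\eta s}{4n}-\frac{\eta r}{n}.
\]
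By Lemma~\ref{lem:main}(iii), no plan with $s\le\Lambda n$ is profitable. If $s>\Lambda n$, the cost rises by more than $C$, which exceeds any possible gain by Lemma~\ref{lem:main}(ii).

So for all large $N$ we have an equilibrium whose cost is at most $\zeta$ and whose action agrees with the partition $(E_a)$ with probability at least $1-\zeta$. Since $F$ is atomless, the outcomes that follow this partition exactly converge to the interval outcome. Lemma~\ref{lem:screens} and a diagonal argument complete the proof.
\end{proof}

\section{The value of commitment}\label{sec:welfare}

Let $V_N$ be the sender's highest equilibrium payoff.

\begin{thm}[Commitment payoff]\label{thm:value}
If \eqref{C1} and \eqref{C2} hold, then $V_N\to V^\ast$.
\end{thm}

\begin{proof}
By Assumptions \ref{as:prior} and \ref{as:payoffs}(i), $\E[u_S]$ converges along any convergent sequence of equilibrium outcomes. Theorem~\ref{thm:folk}(i) gives $\limsup V_N\le V^\ast$. Theorem~\ref{thm:folk}(ii), applied to an optimal obedient outcome, gives $\liminf V_N\ge V^\ast$.
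\end{proof}

In the seller--buyer game, the buyer's checks thus allow the seller to take all of his surplus in the limit. Neither condition on the cost can be weakened.

\begin{thm}[Necessity of the cost conditions]\label{thm:sharp}
In the seller--buyer game, $V_N\to V^\ast$ if and only if \eqref{C1} and \eqref{C2} hold.
\end{thm}

If \eqref{C1} fails, a buyer who expects no surplus checks too little to keep out low-quality sellers. If \eqref{C2} fails, he can afford a random sample, and he can use it to reject some of the products that are worth less than the price. So the seller approaches her commitment payoff only against a buyer whose ability to check is intermediate.

\begin{rem}[Top equilibria]\label{rem:top}
Consider the seller--buyer game with i.i.d.\ attributes and a capacity $\sqrt N\ll n\ll N$. In a top-$k$ equilibrium of Ball and Gao (2025), the seller names her $k$ best attributes. The buyer samples $\min\{n,k\}$ of them and buys if enough are good. Appendix~\ref{sec:top} shows that the seller's payoffs from these equilibria stay bounded below $V^\ast$ in the limit. Hence, for large $N$, no top equilibrium is sender-optimal. A ranking of the attributes helps the buyer to estimate quality, and he uses the estimate against the seller.
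\end{rem}

\section{Conclusion}\label{sec:conclusion}

Testing a claim takes far fewer checks than estimating quality. When the receiver can afford the first but not the second, the sender can use cheap talk to control what he learns, and the limiting equilibrium outcomes are those of Bayesian persuasion.

Our results are asymptotic, and the catalog of claims is exponentially large in the number of checks. We do not know how much can be achieved with a small or explicit catalog. We have also assumed that the receiver chooses all of his checks at once. If he could check sequentially, he could redirect his remaining checks after finding a false claim, and our proof does not cover this case.

\appendix

\section{Omitted proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:screens}}

Mixing an obedient outcome with a small amount of a strictly obedient one makes it strictly obedient. So let $q$ be strictly obedient. Cut a large bounded interval into short intervals. Since $F$ is atomless, each short interval $I$ can be cut further into intervals of mass $\int_Iq_a\,dF$, for $a\in A$. Assign these to the corresponding sets $E_a$, and assign the rest of $\R$ to $E_0$. As the range grows and the mesh shrinks, $\int_{E_a}f\,dF\to\int fq_a\,dF$ for every continuous $f$ with compact support, and hence for every $F$-integrable $f$. So these interval outcomes converge to $q$ and are eventually strictly obedient.

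Next, a screen is cleared if and only if three conditions hold: at least $\ell$ slots have a matched plus entry, at least $\ell$ have a matched minus entry, and at least $2\ell$ have a matched entry. (For sufficiency, first use the slots that offer only one sign.) Fix $z\in[-R,R]$ and let $L\to\infty$. Since $\lambda_\pm(z)\ge1$ and $1-e^{-1}>1/2\ge\ell/L$, the first two conditions hold with probability tending to $1$. A slot has a matched entry with probability
\[
1-\exp\big(-2e^{2R}\cosh(z-\bar z)\big).
\]
So the probability of the third condition tends to $1$ if $|z-\bar z|>\Delta$, and to $0$ if $|z-\bar z|<\Delta$. Hence $d\to0$ at all but finitely many points of $[-R,R]$. Since $d\le1$, it suffices to choose $R$ large and then $L$ large.

\subsection{Likelihood ratios}

From here through Appendix~\ref{sec:mainproof}, the sequence $n$ satisfies \eqref{eq:n}. By Assumption~\ref{as:prior},
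\[
n/N\to0,\qquad n/\log N\to\infty,\qquad\sigma\sqrt n\to0 .
\]
Estimates are uniform over the messages, patterns, and levels under consideration. Let $H=-x\log x-(1-x)\log(1-x)$. Call a quantity \emph{negligible} if it is $O(e^{-tn})$ for every $t$.

At regular levels, $|j/N-x|\le(n\sigma^2)^{1/4}\to0$. At irregular levels, $z_j^2>n/(\sigma\sqrt n)$. So by Assumption~\ref{as:prior},
\begin{equation}\label{eq:irregular}
\sum_{j\text{ irregular}}\pi_j\,\bar u(z_j)\quad\text{is negligible.}
\end{equation}

\begin{lem}[Likelihood ratios]\label{lem:lr}
Let $\xi$ be a possibly empty pattern on a set $S$, and let $\xi'$ be a pattern with $y'$ ones on a disjoint set $D$. Suppose that $|S|$ and $s=|D|$ are $O(n)$, and that $j$ is regular.
\begin{enumerate}
\item We have $P_j(\xi'\mid\xi)=x^{y'}(1-x)^{s-y'}e^{o(s)}$.
\item Suppose that $\beta(\xi)$ and $\beta(\xi')$ are bounded. Then $P_j(\xi'\mid\xi)/P_\ast(\xi'\mid\xi)$ is at most $2e^{(|\beta(\xi')|+1)|z_j|}$ for large $N$. For bounded $z_j$, it equals $e^{\beta(\xi')z_j+o(1)}$.
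\item If $\beta(\xi)$ is bounded, then $\E_j[\beta(\theta_D)^2\mid\xi]=O\big(s\sigma^2(1+z_j^2)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Reveal the attributes in $D$ one at a time. Each is good with conditional probability $x+o(1)$.

(ii) A pattern of length $b$ with $y$ ones has probability $(j)_y(N-j)_{b-y}/(N)_b$, where $(j)_y$ is the falling factorial. Treat $j$ as real. The logarithmic derivative at $j=xN$ is
\begin{align*}
\sum_{i=0}^{y-1}\frac1{xN-i}-\sum_{i=0}^{b-y-1}\frac1{(1-x)N-i}
&=\log\Big(1-\frac{b-y}{(1-x)N}\Big)-\log\Big(1-\frac y{xN}\Big)+O\Big(\frac n{N^2}\Big)\\
&=(1+o(1))\frac{y-xb}{x(1-x)N}+O\Big(\frac n{N^2}\Big),
\end{align*}
by the mean value theorem. Let $\varphi(j)=\log P_j(\xi'\mid\xi)$. Applying this formula to the joint pattern and to $\xi$, and subtracting, gives $\sigma N\varphi'(xN)=\beta(\xi')+o(1)$. Up to a constant, $\varphi$ is a sum of $s$ logarithms of affine functions. So over the regular range it is concave, with $\varphi''=O(n/N^2)$. Hence
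\[
\varphi(j)-\varphi(xN)=(\beta(\xi')+o(1))z_j-O(n\sigma^2z_j^2),
\]
where the subtracted term is nonnegative. Both claims follow, since $z_{\lfloor xN\rfloor}\to0$.

(iii) Let $\xi$ have $y$ ones. The number of good attributes in $D$ is hypergeometric, with variance at most $s$ and mean $sx'$, where $x'=(j-y)/(N-|S|)$. Since $y-x|S|=O(1/\sigma)=O(\sigma N)$, we have $x'-x=O(\sigma(1+|z_j|))$. So the second moment of the tilt is $O(s\sigma^2+s^2\sigma^4(1+z_j^2))$, and $s\sigma^2\to0$.
\end{proof}

By Lemma~\ref{lem:lr}(i), each list for action $a$ has $e^{Hb_a+o(n)}$ entries, and $w_m=e^{-Hn+o(n)}$. Among the patterns on $S_m$ with $\lfloor x|S_m|\rfloor$ ones, the fraction that match entry $i$ of $m$ is at most $x^{y_i}\to0$. Hence $|\NN_m|=e^{Hn+o(n)}$, and $P_j(\NN_m)=e^{o(n)}$ for regular $j$.

We also need the tilt of a claim. Let $I$ be the set of entries of $m$, and let $\beta_i$ be the tilt of entry $i$. By validity, $\beta(\xi_m)$ is within $O(\sigma\sqrt n)$ of
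\[
\sigma\Big(\frac{U^1(I)}x-\frac{U^0(I)}{1-x}\Big)
=\sigma N\Big[\prod_{i\in I}\Big(1-\frac{b_a-y_i}{(1-x)N}\Big)-\prod_{i\in I}\Big(1-\frac{y_i}{xN}\Big)\Big]
=\sum_{i\in I}(1+o(1))\beta_i .
\]
The last step telescopes the difference of products. Half of the tilts $\beta_i$ tend to $1$ and half tend to $-1$. Therefore,
\begin{equation}\label{eq:flat}
\beta(\xi_m)=o(1).
\end{equation}

\subsection{Averaging over the lists}

Given a message $m$, define three functions of the state, each with values in $[0,1]$:
\begin{align*}
f_1(\theta)&=\text{the probability that $\theta$ sends $m$ under rule 1},\\
f_2(\theta)&=\one\{\theta\text{ is null}\},\\
f_3(\theta)&=\one\{\theta\text{ is null and nearly passes at most $n/\e$ messages}\}.
\end{align*}
Hold the entries of $m$ fixed, and take the expectation of $f_i(\theta)$ over all other entries. The distribution of those entries is invariant under permutations of the attributes. So the expectation depends on $\theta$ only through $j=|\theta|$ and $\xi=\theta_{S_m}$. Denote it by $\bar f_i(j,\xi)$.

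In the Poisson model, the expected number of combinations for $a$ whose entries are all matched is
\[
\chi_a=\prod_{\text{screens of }a}\frac{L!}{\ell!\,\ell!\,(L-2\ell)!}\,e^{4R\ell}.
\]
This does not depend on $z$, because $\lambda_+\lambda_-=e^{4R}$.

\begin{lem}[Average behavior]\label{lem:avg}
For each $a\neq 0$, the expectation of $\sum_{m:a(m)=a}w_m$ tends to $\chi_a$. Moreover, there are $\gamma_1,\e_1>0$, which do not depend on the sequence $n$, such that the following hold for any message $m$ with action $a$ and for bounded $z_j$.
\begin{enumerate}
\item $\underline g_a(z_j)-o(1)\le\chi_a\bar f_1(j,\xi_m)\le g_a(z_j)+o(1)$.
\item If $\xi$ is neutral, then $\bar f_2(j,\xi)=g_0(z_j)+o(1)$.
\item If $\e\le\e_1$, $z_j\in J$, $\xi\ne\xi_m$, and $N$ is large, then $\bar f_2(j,\xi)\ge\bar f_3(j,\xi)\ge\gamma_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a state $\theta$ of level $j$, with $z_j$ bounded. It matches the random entries independently. By Lemma~\ref{lem:lr}(ii), the numbers of matches in the lists are binomial, with means $\lambda_\pm(z_j)+o(1)$ and vanishing success probabilities. So their joint law is within $o(1)$ of the Poisson model in total variation. Call a combination matched if all of its entries are. The expected number of matched combinations for $a$ is $\chi_a+o(1)$. This expectation remains bounded if the entries of $m$ are all counted as matched.

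\emph{Matched combinations are almost always valid.} Consider a combination. Suppose that a possibly empty subset $I_0$ of its entries is fixed, is matched by $\theta$, and belongs to a valid combination. Draw its other entries conditional on being matched. We claim that the combination is valid with probability $1-o(1)$.

Its entries are consistent because they all agree with $\theta$. Given a subset $I$, start from $I\cap I_0$ and add the other entries of $I$ one at a time. If $Y$ attributes have been assigned $1$ so far, entry $i$ adds $y_i-X$ more. Here $X$ is hypergeometric, with mean $y_iY/j$ and variance $O(n^2/N)=o(n)$. Replacing $j$ with $xN$ changes this mean by $O(\sigma n^2/N)=o(\sqrt n)$. So, by Chebyshev's inequality, with probability $1-o(1)$ the new count is within $\sqrt n$ of
\[
Y\Big(1-\frac{y_i}{xN}\Big)+y_i .
\]
The function $U^1$ satisfies this recursion exactly. Thus the error, which starts at no more than $|I\cap I_0|\sqrt n$, grows by at most $\sqrt n$ at each step. The same argument applies to zeros. There are boundedly many subsets $I$, so the claim follows.

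Hence, with probability $1-o(1)$, every matched combination is valid, whether or not the entries of $m$ are held fixed. The sum $\sum_{m:a(m)=a}w_m$ is the average number of messages for $a$ passed by a state of level $\lfloor xN\rfloor$. By the claim, its expectation tends to $\chi_a$.

(i) Apply rule 1 to all combinations, valid or not. Let $Q$ be the probability, over all entries, that it picks action $a$. This happens if $a$ is the only available action, and only if $a$ is available. So $Q$ lies between $\underline g_a(z_j)-o(1)$ and $g_a(z_j)+o(1)$. The combinations for $a$ are symmetric under permutations of slots and of entries within lists. Therefore, conditional on being matched, a given combination is chosen with probability $Q/(\chi_a+o(1))$. The modified rule depends only on which entries are matched, so we may also condition on the values of the entries of $m$. Restoring validity changes the probability by $o(1)$.

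(ii) No entry of $m$ is matched, and removing boundedly many entries does not change the Poisson limit.

(iii) Some entry of $m$ is unmatched. So $\theta$ is null if it matches no entry outside $m$. For large $N$, this event has probability at least $2\gamma_1$, for a constant $\gamma_1>0$ determined by the screens and $J$.

Let $\theta^h$ be $\theta$ with attribute $h$ flipped. If $\theta$ nearly passes $m'$, then $\theta^h$ passes $m'$ for some $h\in S_{m'}$. For each $h$, the expected number of combinations matched by $\theta^h$ is bounded. If $h\notin S_m$, then $h$ must also belong to an entry of $m'$ outside $m$, which has conditional probability $O(n/N)$. Summing over $h$, the expected number of nearly passed messages is at most $C_1n$ for large $N$. The constant $C_1$ depends only on $x$, $J$, and the screens. By Markov's inequality, $\bar f_3\ge2\gamma_1-C_1\e$. Take $\e_1=\gamma_1/C_1$.
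\end{proof}

\subsection{Fixing the lists}

The receiver knows the lists, so he might exploit their particular form. We show that for most realizations he cannot. Let $X$ be a function of independent random variables. We use two standard inequalities; see Boucheron, Lugosi, and Massart (2013, Theorems 3.1 and 6.2). The Efron--Stein inequality states that
\[
\operatorname{Var}X\le\tfrac12\sum_i\E\big[(X-X^{(i)})^2\big],
\]
where $X^{(i)}$ is obtained by redrawing variable $i$. McDiarmid's inequality states that if changing variable $i$ changes $X$ by at most $\rho_i$, then $|X-\E X|\ge t$ with probability at most $2\exp(-2t^2/\sum_i\rho_i^2)$.

\begin{lem}[Concentration]\label{lem:conc}
Fix $\Lambda$. There is $\kappa>0$ such that, with probability tending to $1$, the lists satisfy the following.
\begin{enumerate}
\item For every message $m$, every $f\in\{f_1,f_2,f_3\}$, every regular $j$, every pattern $\xi$ on $S_m$, and every set $D$ disjoint from $S_m$ with $|D|\le\Lambda n$,
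\[
\sum_{\xi'\in\{0,1\}^D}P_j(\xi'\mid\xi)\,\big|\E_j[f\mid\xi,\xi']-\bar f(j,\xi)\big|\le e^{-\kappa n}.
\]
\item For every regular $\theta$, we have $W(\theta)=\overline W+O(e^{-\kappa n})$, where $\overline W$ is nonrandom and tends to $\sum_{a\neq0}\chi_a$. Also, $\sum_{m:a(m)=a}w_m=\chi_a+o(1)$ for each $a\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau=(\log(N/n))^{-1/2}$, which tends to $0$. Call an entry \emph{heavy} for a set $T$ if more than $\tau n$ of its attributes lie in $T$. If $|T|=O(n)$, a random entry is heavy with probability at most $2^n(|T|/N)^{\tau n}$, which is negligible.

Suppose that entry $i$ belongs to action $a$ and is not heavy for $T$. Condition a state of regular level on any pattern on $T$. By Lemma~\ref{lem:lr}(i), the probability that the state differs from the entry in at most one attribute is at most a nonrandom number
\[
\rho_i=e^{-Hb_a+o(n)}.
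\]
Action $a$ has $e^{Hb_a+o(n)}$ entries. So if $4\kappa<H/K$, then $\sum_i\rho_i^2\le e^{-4\kappa n}$ for large $N$.

(i) Fix a combination $m$ and values of its entries that make it valid. Condition on the event that no other entry is heavy for $S_m$. The other entries remain independent. There are $e^{O(n)}$ entries, so the excluded event has negligible probability, even after a union bound over all $e^{O(n)}$ combinations.

Fix $f,j,\xi,D$, and let $X(\xi')=\E_j[f\mid\xi,\xi']$. Its mean differs negligibly from $\bar f(j,\xi)$. The value $f(\theta)$ depends on the lists only through the messages that $\theta$ passes or nearly passes. So changing entry $i$ changes $f(\theta)$ only if $\theta$ differs from the old or the new entry in at most one attribute. Hence $X(\xi')$ changes by at most $2\rho_i$, unless the old or the new entry is heavy for $S_m\cup D$. That event has negligible probability. By the Efron--Stein inequality, $\operatorname{Var}X(\xi')\le3e^{-4\kappa n}$. Therefore,
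\[
Y=\sum_{\xi'}P_j(\xi'\mid\xi)\,\big|X(\xi')-\E X(\xi')\big|
\]
has mean at most $2e^{-2\kappa n}$.

Changing entry $i$ changes $Y$ by at most the probability, under $P_j(\cdot\mid\xi)$, that $f(\theta)$ changes. This is always at most $2\rho_i$, since the entry is not heavy for $S_m$. By McDiarmid's inequality, $Y$ exceeds its mean by $e^{-\kappa n}/2$ with probability at most $2\exp(-e^{2\kappa n}/8)$. There are $e^{O(N)}$ choices of $m,f,j,\xi,D$. Since $n/\log N\to\infty$, we have $e^{2\kappa n}/N\to\infty$, and a union bound proves (i).

(ii) Fix $a\neq0$ and a regular $\theta$. The law of the entries of a combination $m$ is invariant under permutations of the attributes. So are its validity and the numbers $w_m$ and $P_{|\theta|}(\NN_m)$. Averaging $W_m(\theta)$ over these permutations gives $w_m$. Thus $\sum_{m:a(m)=a}W_m(\theta)$ has the same expectation as $\sum_{m:a(m)=a}w_m$. This tends to $\chi_a$ by Lemma~\ref{lem:avg}.

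Each term $W_m(\theta)$ is at most $e^{-Hn+o(n)}$, and each entry belongs to at most $e^{H(n-b_a)+o(n)}$ combinations. So changing an entry changes the sum by at most $e^{-Hb_a+o(n)}$. By McDiarmid's inequality and a union bound over $\theta$, with probability tending to $1$ all of these sums are within $e^{-\kappa n}$ of their means. Summing over $a$ gives the first claim. Averaging over the states of level $\lfloor xN\rfloor$ gives the second.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:mainproof}

\paragraph{Parameters.}
By strict obedience and Lemma~\ref{lem:screens}, we can choose the screens, and then $\e\in(0,\e_1]$ and $\delta,\gamma_0>0$, so that $|A|\int d\,dF<\zeta$ and
\begin{equation}\label{eq:margin}
\int e^{\beta z}\Big(\one_{E_a}(z)\big[u_R(a,z)-u_R(a',z)\big]-\big(d(z)+\e\big)\bar u(z)\Big)\,dF(z)\ge2\gamma_0
\end{equation}
for all $a\ne a'$ and $|\beta|\le\delta$. The constants $\gamma_2,\gamma_3,\gamma,C$ below depend only on these choices and on the primitives. They do not depend on the sequence $n$, on $\Lambda$, or on $\eta$. Take $N$ large, and fix lists that satisfy Lemma~\ref{lem:conc}. Then $W(\theta)>0$ for regular $\theta$, so the strategies are well defined.

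\paragraph{Part (i).}
At level $j$, action $a\ne0$ has probability
\[
\sum_{m:a(m)=a}P_j(\xi_m)\,\E_j[f_1\mid\xi_m].
\]
For bounded $z_j$, we have $P_j(\xi_m)=(1+o(1))w_m$ by \eqref{eq:flat} and Lemma~\ref{lem:lr}(ii). By Lemmas \ref{lem:avg}(i) and \ref{lem:conc}, the sum is therefore within $d(z_j)+o(1)$ of $\one_{E_a}(z_j)$. So the action disagrees with the partition with probability at most $|A|\int d\,dF+o(1)$.

\paragraph{The receiver's beliefs, and part (ii).}
Fix a message $m$ with action $a$. The \emph{mass} of an event is the probability that it occurs and $m$ is sent, divided by $w_m$. Fix a set $D$ of $s\le\Lambda n$ attributes outside $S_m$. Let $\xi$ and $\xi'$ range over the patterns on $S_m$ and $D$. Let $\xi_m^h$ be the claim with attribute $h$ flipped. At a regular level $j$, the mass of $(\xi,\xi')$ comes from four sources:
\begin{align}
\text{rule 1, at }\xi=\xi_m:\quad&\pi_j\,\frac{P_j(\xi)}{w_m}\,P_j(\xi'\mid\xi)\,\E_j[f_1\mid\xi,\xi'],\label{eq:pass}\\
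\text{rule 2, at }\xi\in\NN_m:\quad&\pi_j\,\frac{1-\e\one_J(z_j)}{|\NN_m|}\,P_j(\xi'\mid\xi)\,\E_j[f_2/W\mid\xi,\xi'],\label{eq:neutral}\\
\text{close bluffs, at }\xi=\xi_m^h:\quad&\pi_j\one_J(z_j)\,\frac{\e^2}{2n}\,\frac{P_j(\xi)}{w_m}\,P_j(\xi'\mid\xi)\,\E_j[f_3\mid\xi,\xi'],\label{eq:close}
\end{align}
and blind bluffs, whose mass is between one half of and all of
\begin{equation}\label{eq:blind}
\pi_j\one_J(z_j)\,\frac{\e}{\sum_{m'}w_{m'}}\,P_j(\xi,\xi')\,\E_j[f_2\mid\xi,\xi'].
\end{equation}
By \eqref{eq:irregular}, irregular levels have negligible mass, even when weighted by $\bar u$.

By \eqref{eq:flat} and Lemma~\ref{lem:lr}(ii), we have $P_j(\xi_m)/w_m\le2e^{2|z_j|}$. Flipping one value in a pattern of length $O(n)$ multiplies its probability by $(x/(1-x))^{\pm1}+o(1)$. Together with Lemma~\ref{lem:conc}(ii), these facts show that the total $\bar u$-weighted mass is bounded above by a constant. By Lemmas \ref{lem:avg}(i) and \ref{lem:conc}(i), the mass from rule 1 is at least $\chi_a^{-1}\int\underline g_a\,dF-o(1)$, which is bounded away from $0$. This proves (ii). It also shows that masses and conditional probabilities given $m$ differ by a factor that lies between two positive constants.

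\paragraph{Ideal masses.}
Define \emph{ideal} masses by replacing the conditional expectations in \eqref{eq:pass}, \eqref{eq:neutral}, and \eqref{eq:close} with $\bar f_1$, $\bar f_2/\overline W$, and $\bar f_3$. Let
\[
\psi(\xi_m)=\frac1{\chi_a},\qquad\psi(\xi)=\frac1{|\NN_m|\,\overline W}\quad\text{for }\xi\in\NN_m.
\]
The sum of these numbers is bounded, and each is at least $e^{-O(n)}$. For a given $\xi$, sum the absolute differences between true and ideal masses over $j$ and $\xi'$, with weights $\bar u(z_j)$. By Lemma~\ref{lem:conc}, the result is
\begin{equation}\label{eq:error}
O\big(\psi(\xi)e^{-\kappa n}\big)\ \text{ in \eqref{eq:pass} and \eqref{eq:neutral}},\qquad O\big(e^{-\kappa n}/n\big)\ \text{ in \eqref{eq:close}}.
\end{equation}

Let $a^\ast(\xi)$ be the prescribed action at $\xi$. The \emph{loss} from action $a'$ at $(\xi,\xi')$ is the sum over $j$ of the mass times $u_R(a^\ast(\xi),z_j)-u_R(a',z_j)$. It is additive across the sources of mass. Call $\xi'$ \emph{mild} if $|\beta(\xi')|\le\delta$. We record three estimates.

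First, let $\xi$ be the claim or a neutral pattern. The ideal mass in \eqref{eq:pass} or \eqref{eq:neutral} has the form
\[
\psi(\xi)\,\pi_j\,P_j(\xi'\mid\xi)\,\phi_j,\qquad\text{where }\phi_j=O(e^{2|z_j|}).
\]
For bounded $z_j$, Lemma~\ref{lem:avg} shows that $\phi_j$ is within $d(z_j)+\e+o(1)$ of $\one_{E_{a^\ast(\xi)}}(z_j)$. Let $\xi'$ be mild and $a'\ne a^\ast(\xi)$. Apply Lemma~\ref{lem:lr}(ii), and use Assumption~\ref{as:prior} to pass from sums over $j$ to integrals. The convergence is uniform in $|\beta(\xi')|\le\delta$, since the summands have a common exponential bound and $e^{\beta z}$ is uniformly continuous on compact sets. By \eqref{eq:margin},
\begin{equation}\label{eq:loss1}
\text{the ideal loss from this source is at least }\gamma_0\,\psi(\xi)\,P_\ast(\xi'\mid\xi).
\end{equation}

Second, by Lemma~\ref{lem:lr}(iii) and Markov's inequality, the total $\bar u$-weighted ideal mass in \eqref{eq:pass} and \eqref{eq:neutral} on patterns $\xi'$ that are not mild is $O(s\sigma^2)$. For the same reason, the mild patterns have probability $1-o(1)$ under $P_\ast(\cdot\mid\xi_m)$.

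Third, a bluffer has quality in $J$ and fails the check, so the prescribed action is $0$. By Assumption~\ref{as:payoffs}(iii), bluffs contribute at least a positive constant times their mass to the loss from any $a'\ne0$. Combine Lemma~\ref{lem:avg}(iii), Lemma~\ref{lem:lr}(ii), and the bound on the effect of flipping one value. For some $\gamma_2>0$, all $h\in S_m$, all mild $\xi'$, and all $a'\ne0$,
\begin{equation}\label{eq:loss2}
\text{the ideal loss from close bluffs at }(\xi_m^h,\xi')\text{ is at least }\frac{\gamma_2}{n}\,P_\ast(\xi'\mid\xi_m).
\end{equation}

\paragraph{Part (iii).}
Consider a plan that checks $D$ and all but $r$ attributes of $S_m$. Its action is a function of $(\xi,\xi')$. In units of mass, it lowers the receiver's expected $u_R$ by the sum of its losses over all $(\xi,\xi')$.

Fix a mild $\xi'$. The plan takes the same action at $(\xi_m,\xi')$ as at $(\xi_m^h,\xi')$ for each of the $r$ omitted attributes $h$. If that action is not $a$, then \eqref{eq:loss1} applies at $\xi_m$. If it is $a$, then \eqref{eq:loss2} applies $r$ times. All other ideal losses at $\xi'$ are nonnegative. Since $r\le n$, summing over mild $\xi'$ gives an ideal loss of at least $\gamma_3r/n$, for a constant $\gamma_3>0$.

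Now add the patterns that are not mild, the errors \eqref{eq:error}, the blind bluffs, and the irregular levels. The true loss is at least
\[
\frac{\gamma_3r}{n}-O(s\sigma^2)-O(e^{-\kappa n}).
\]
If $s>20K\sqrt n$, the last two terms are $o(s/n)$ by \eqref{eq:n}. Dividing by the total mass gives the second bound in (iii).

Finally, suppose that $s\le20K\sqrt n$. Then every $\xi'$ is mild. By Lemma~\ref{lem:lr}(i), $P_j(\xi'\mid\xi)\ge e^{-O(\sqrt n)}$ at every regular level, and this is much larger than $e^{-\kappa n}$. So by \eqref{eq:error}, the bounds \eqref{eq:loss1} and \eqref{eq:loss2} hold for the true masses at every $\xi'$, with $\gamma_0$ and $\gamma_2$ halved.

It remains to absorb the irregular levels. At $\xi_m$, their negligible contribution is at most half of the halved bound \eqref{eq:loss1}. At $\xi\ne\xi_m$, Lemmas \ref{lem:avg}(iii) and \ref{lem:conc}(i) give $\E_j[f_2\mid\xi,\xi']\ge\gamma_1/2$ for $z_j\in J$. So by \eqref{eq:blind}, blind bluffs have mass at least $e^{-O(n)}$ at every such $(\xi,\xi')$, and they outweigh the irregular levels. Thus every true loss is nonnegative, and the argument above gives a true loss of at least $\gamma_3r/(4n)$. Dividing by the total mass, and choosing $\gamma$ accordingly, gives the first bound in (iii).

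\subsection{Proof of Theorem~\ref{thm:sharp}}

Sufficiency is Theorem~\ref{thm:value}. For necessity, suppose that $V_N\to V^\ast$, and take sender-optimal equilibria. By Theorem~\ref{thm:folk}(i) and the uniqueness of the commitment outcome, their outcomes converge to buying exactly when $z\ge\underline z$. So the buyer's payoff, gross of checking costs, tends to $0$. He can secure $0$ by neither checking nor buying. Hence both his expected cost and his net payoff tend to $0$.

\paragraph{Necessity of \eqref{C1}.}
Suppose that $c(\lfloor t/\sigma\rfloor)$ is bounded away from $0$ along a subsequence. Then, with probability tending to $1$, the buyer checks fewer than $t/\sigma$ attributes. Since $0<F(\underline z)<1$, there are levels $j'<j$ of bounded quality with the following properties. At level $j'$, the buying probability tends to $0$. At level $j$, the probability of buying after fewer than $t/\sigma$ checks tends to $1$.

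Let the seller at level $j'$ pick $j-j'$ of her bad attributes uniformly at random and play as if they were good. The pretended state is uniform at level $j$. Conditional on it, the picked attributes form a uniformly random subset of its good attributes. They avoid any given set of at most $t/\sigma$ attributes with probability at least
\[
\Big(1-\frac{j-j'}{j-t/\sigma}\Big)^{t/\sigma}.
\]
This is bounded away from $0$ because $j-j'=O(\sigma N)$. When they avoid the checked set, the buyer acts as he would in the pretended state. So the deviation is profitable for large $N$, a contradiction.

\paragraph{Necessity of \eqref{C2}.}
Suppose that $c(\lfloor t/\sigma^2\rfloor)\le B<\infty$ along a subsequence. Let $s_0=\lfloor t/(4\sigma^2)\rfloor$. For $\tau\in(0,t/4]$ and $y\in\R$, consider the following test. Draw $s=\lfloor\tau/\sigma^2\rfloor$ attributes uniformly with replacement, and accept if at least $xs+y\sqrt{sx(1-x)}$ of the draws are good. By the central limit theorem, the acceptance probability at quality $z$ converges, locally uniformly, to
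\[
\Phi(\vartheta z-y),\qquad\text{where }\vartheta=\sqrt{\tau/(x(1-x))}
\]
and $\Phi$ is the standard normal distribution function.

Suppose first that $c(s_0)\to0$ along a further subsequence. The buyer can ignore the message and buy if the test accepts. His payoff tends to $\int(v-p)\Phi(\vartheta z-y)\,dF$. As $y\to\infty$, the ratio $\Phi(\vartheta z-y)/\Phi(\vartheta\hat z-y)$ tends to $\infty$ for $z>\hat z$, and it is at most $1$ for $z\le\hat z$. By Fatou's lemma, the integral is positive for large $y$. This is a contradiction.

Otherwise, $c(s_0)$ is eventually bounded away from $0$. So with probability tending to $1$, the buyer checks fewer than $s_0$ attributes. In that event, let him also run the test with $y=0$, and buy only if his equilibrium strategy buys and the test accepts. By convexity, each of the first $2s_0$ checks costs at most $B/(2s_0)$. So the added cost is at most $2B\tau/t+o(1)$. His gross payoff tends to
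\[
\int_{\underline z}^\infty(v(z)-p)\,\Phi(\vartheta z)\,dF(z).
\]
At $\vartheta=0$, this equals $0$, and its derivative in $\vartheta$ is
\[
\Phi'(0)\int_{\underline z}^\infty(v(z)-p)(z-\hat z)\,dF(z)>0 .
\]
Thus the gain is of order $\sqrt\tau$, while the added cost is of order $\tau$. For small $\tau$ the deviation is profitable, a contradiction.

\subsection{Proof of the claim in Remark~\ref{rem:top}}\label{sec:top}

Suppose that the seller's payoffs from top-$k$ equilibria, where $k$ depends on $N$, tend to $V^\ast$ along a subsequence. As above, the outcomes converge to buying exactly when $z\ge\underline z$, and the buyer's payoff tends to $0$. We may assume that $z_k$ has a limit $z_\infty\in[-\infty,\infty]$. The buyer always buys at levels $j\ge k$, and $F$ is normal, so $z_\infty\ge\underline z$.

If $z_\infty$ is finite, let the buyer instead sample $n$ of the attributes that the seller did not name. At quality $z$, the number of good ones has mean $n\sigma[(z-z_\infty)_+/(1-x)+o(1)]$, and its variance is at most its mean. Since $n\sigma\to\infty$, he can estimate $(z-z_\infty)_+$ consistently. Buying when estimated quality exceeds $\max\{z_\infty,\hat z\}+1$ gives a positive limiting payoff, a contradiction.

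If $z_\infty=\infty$, the number of bad attributes in his equilibrium sample is hypergeometric, with mean $n(k-j)/k$. Its variance tends to infinity and is asymptotically the same at all bounded qualities. So it is asymptotically normal, with a mean that is affine in quality. The buying probability at bounded $z$ is therefore $\Phi(\vartheta_Nz-y_N)+o(1)$, where $\vartheta_N>0$ and $y_N$ is determined by his threshold. Convergence to a cutoff at $\underline z$ requires $\vartheta_N\to\infty$. But then, by moving his threshold, he can approximate the cutoff at $\hat z$. This gives a positive limiting payoff, again a contradiction.

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Ali, S.~N., A.~Kleiner, and K.~Zhang (2024). From design to disclosure. arXiv:2411.03608.
\item Arieli, I. and C.~Stewart (2025). Bayesian persuasion without commitment. arXiv:2511.18662.
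\item Ball, I. and X.~Gao (2019). Checking cheap talk. Cambridge Working Papers in Economics, No.~1982.
\item Ball, I. and X.~Gao (2025). Checking cheap talk. arXiv preprint.
\item Best, J. and D.~Quigley (2024). Persuasion for the long run. \emph{Journal of Political Economy} 132.
\item Boucheron, S., G.~Lugosi, and P.~Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Carroll, G. and G.~Egorov (2019). Strategic communication with minimal verification. \emph{Econometrica} 87, 1867--1892.
\item Chakraborty, A. and R.~Harbaugh (2010). Persuasion by cheap talk. \emph{American Economic Review} 100, 2361--2382.
\item Cramer, R., I.~Damg\aa rd, and B.~Schoenmakers (1994). Proofs of partial knowledge and simplified design of witness hiding protocols. \emph{CRYPTO '94}, 174--187.
\item Glazer, J. and A.~Rubinstein (2004). On optimal rules of persuasion. \emph{Econometrica} 72, 1715--1736.
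\item Goldwasser, S., S.~Micali, and C.~Rackoff (1989). The knowledge complexity of interactive proof systems. \emph{SIAM Journal on Computing} 18, 186--208.
\item Gur, T. and R.~D.~Rothblum (2018). Non-interactive proofs of proximity. \emph{Computational Complexity} 27, 99--207.
\item Kamenica, E. and M.~Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
\item Lipnowski, E. and D.~Ravid (2020). Cheap talk with transparent motives. \emph{Econometrica} 88, 1631--1660.
\item O'Donnell, R. and K.~Wimmer (2007). Approximation by DNF: Examples and counterexamples. \emph{ICALP 2007}, 195--206.
\item Sadakane, H. and Y.~C.~Tam (2023). Cheap talk and lie detection. Working paper.
\item Talagrand, M. (1996). How much are increasing sets positively correlated? \emph{Combinatorica} 16, 243--258.
\item Titova, M. and K.~Zhang (2025). Persuasion with verifiable information. arXiv:2510.08251.
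\item Wyner, A.~D. (1975). The common information of two dependent random variables. \emph{IEEE Transactions on Information Theory} 21, 163--179.
\end{list}
\endgroup

\end{document}
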